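\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\de}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Loewner equation without completeness]{The Loewner equation on hyperbolic manifolds which are not complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
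The correspondence between evolution families and Herglotz vector fields is known on complete hyperbolic manifolds. We establish it, for every order $d\in[1,\infty]$, on a larger class which contains all domains in taut manifolds and all domains in hyperbolic Stein manifolds. In particular it holds on every bounded domain of $\C^n$. The proof rests on a Vitali theorem for univalent maps into hyperbolic Stein manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The differential equation introduced by Loewner \cite{Lo} links, in its modern form, two objects: \emph{evolution families} of holomorphic self-maps, and \emph{Herglotz vector fields}. Bracci, Contreras and D\'iaz-Madrigal showed that these determine each other on the unit disc \cite{BCD1}. In \cite{BCD2} they proved the same, for data of order $\infty$, on complete hyperbolic manifolds whose Kobayashi distance $k_M$ is $C^1$ off the diagonal. Hamada, Kohr and Muir \cite{HKM} treated all orders on the ball. Arosio and Bracci \cite{AB} then obtained all orders on all complete hyperbolic manifolds, which to our knowledge is the most general result so far.

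Completeness carries the proofs in \cite{BCD2,AB}: two trajectories stay at bounded Kobayashi distance, so one cannot leave the manifold without the other. Yet many hyperbolic manifolds are not complete, for instance all bounded domains which are not pseudoconvex. On such manifolds even the definition of a Herglotz vector field needs care. In \cite{BCD2} it is the inequality $(dk_M)_{(z,w)}(G(z,t),G(w,t))\le0$, and this is too weak.

\begin{example}
Let $M=\B^n\setminus\{a\}$, where $\B^n$ is the unit ball, $n\ge2$ and $a\neq0$. Then $k_M$ is the restriction of $k_{\B^n}$ (see \cite[\S3.2]{Ko}). So it is smooth off the diagonal, and $G(z,t)=-z$ satisfies the inequality. But the trajectory starting at $\lambda a$, $1<\lambda<1/|a|$, leaves $M$ in finite time.
\end{example}

We therefore use the definition of \cite{AB}, which is shown there to be equivalent to the inequality on complete hyperbolic manifolds. Throughout, manifolds are connected, $M$ has complex dimension $n$, and $d_M$ is the distance of a fixed Hermitian metric on $M$.

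\begin{definition}
Let $d\in[1,\infty]$. Holomorphic maps $\vp_{s,t}:M\to M$, $0\le s\le t<\infty$, form an \emph{evolution family of order $d$} if
\begin{enumerate}
\item[(E1)] $\vp_{s,s}=\mathrm{id}$ and $\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$ for $s\le u\le t$;
\item[(E2)] for each compact $K\subset M$ and $T>0$ there is $c\in L^d([0,T])$ with
\[
d_M(\vp_{s,u}(z),\vp_{s,t}(z))\le\int_u^tc(\xi)\,d\xi,\qquad z\in K,\quad s\le u\le t\le T.
\]
\end{enumerate}
\end{definition}

A holomorphic vector field is \emph{semicomplete} if all its trajectories exist for all positive times. A \emph{Herglotz vector field of order $d$} is a weak holomorphic vector field $G(z,t)$ of order $d$ (Definition \ref{weak}) such that $G(\cdot,t)$ is semicomplete for almost every $t$.

For $M$ hyperbolic, let $\widehat M$ be the completion of $(M,k_M)$. For $p\in\widehat M$ put $B(p,r)=\{z\in M:k_M(z,p)<r\}$. These balls are connected, because $k_M$ is an inner distance. We replace the assumption $\widehat M=M$ by a local condition at the missing points.

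\begin{definition}\label{tame}
A hyperbolic manifold $M$ is \emph{tame} if every $p\in\widehat M\setminus M$ is the center of a ball $D=B(p,r)$ with one of the following properties:
\begin{enumerate}
\item[(a)] some holomorphic map from $D$ to a taut manifold has rank $n$ at some point;
\item[(b)] $D$ is biholomorphic to a domain in a hyperbolic Stein manifold.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a tame hyperbolic manifold and $d\in[1,\infty]$. Every Herglotz vector field $G$ of order $d$ on $M$ determines a unique evolution family $(\vp_{s,t})$ of order $d$ such that, for all $z\in M$ and $s\ge0$,
\begin{equation}\label{ode}
\frac{\de\vp_{s,t}(z)}{\de t}=G(\vp_{s,t}(z),t)\qquad\text{for a.e. }t\ge s.
\end{equation}
Every evolution family of order $d$ arises in this way, and two weak holomorphic vector fields which satisfy \eqref{ode} for the same family agree for almost every $t$.
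\end{theorem}

Complete hyperbolic manifolds are vacuously tame, so this contains the Loewner theorems of \cite{BCD2,AB}. It also covers the following cases.

\begin{corollary}\label{list}
The conclusion of Theorem \ref{main} holds if $M$ is
\begin{enumerate}
\item a taut manifold or any domain in one, in particular any bounded domain of $\C^n$;
\item a hyperbolic Stein manifold or any domain in one;
\item a manifold whose bounded holomorphic functions separate points;
\item a relatively compact, hyperbolically embedded domain in a complex manifold;
\item a hyperbolic manifold which admits a univalent self-map with an attracting fixed point.
\end{enumerate}
\end{corollary}

By (5), the classical radial case needs no hypothesis beyond hyperbolicity. We also show that the semicomplete vector fields on a tame manifold form a closed convex cone and obey the product formula (Corollary \ref{cone}).

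Both directions of Theorem \ref{main} follow from one statement: on a tame manifold, global solvability of \eqref{ode} passes to weak limits of vector fields (Proposition \ref{closed}). The substitute for completeness in its proof is the next result. In case (b) no normality of $\mathrm{Hol}(P,D)$ is available.

\begin{theorem}\label{vitali}
Let $P$ and $D$ be complex manifolds of dimension $n$, where $D$ has property {\rm(a)} or {\rm(b)}. Let $f_j:P\to D$ be univalent maps which converge locally uniformly on a nonempty open set to a univalent map into $D$. Then there is a proper analytic subset $A\subset P$ such that $(f_j)$ converges locally uniformly on $P\setminus A$ to a locally univalent map into $D$.
\end{theorem}

Hyperbolicity cannot be omitted from Corollary \ref{list}(2), since both directions fail on $\C^2$ (Example \ref{C2}). The statement one would most like is Theorem \ref{main} for \emph{all} hyperbolic manifolds. We have neither proved nor disproved it. Tameness is used only in the last step of the proof of Proposition \ref{closed}.

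For standard facts on hyperbolic and taut manifolds we refer to \cite{Ab,Ko}.

\section{Weak holomorphic vector fields and their flows}

In this section $M$ is any complex manifold. We write $\|X\|_K=\sup_K\|X\|$ for a vector field $X$, and $G_t=G(\cdot,t)$. The Euclidean ball of radius $r$ about $0$ in $\C^n$ is denoted by $\B_r$.

\begin{definition}\label{weak}
A \emph{weak holomorphic vector field of order $d$} is a family $(G_t)_{t\ge0}$ of holomorphic vector fields on $M$ such that $t\mapsto G_t(z)$ is measurable for each $z$, and $t\mapsto\|G_t\|_K$ belongs to $L^d([0,T])$ for each compact $K$ and each $T>0$. If no order is mentioned, $d=1$.
\end{definition}

\begin{remark}\label{cara}
By the Cauchy estimates, $G_t$ is locally Lipschitz with a constant integrable in $t$, so Carath\'eodory's theory applies \cite{CL}. The maximal solution $t\mapsto\vp_{s,t}(z)$ of \eqref{ode} with $\vp_{s,s}(z)=z$ is unique and lives on an interval $[s,I(s,z))$. If $I(s,z)<\infty$, it is contained in no compact set. The sets
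\[
\Omega_{s,t}=\{z\in M: I(s,z)>t\}
\]
are open, the flow is continuous in $(s,t,z)$, and $\vp_{s,t}$ is holomorphic and injective on $\Omega_{s,t}$. Given $z$ and $T$, there is $\delta>0$ with $I(s,z)>s+\delta$ for all $s\le T$. We call $G$ \emph{forward complete} if $I\equiv\infty$.
\end{remark}

\begin{remark}\label{leb}
Almost every $t$ is a \emph{Lebesgue point} of $G$, in the sense that
\[
\lim_{h\to0^+}\frac1h\int_t^{t+h}\|G_\xi-G_t\|_K\,d\xi=0\qquad\text{for all compact }K.
\]
To see this, apply Lebesgue's theorem to $\|G_\xi-X\|_K$, with $X$ in a countable dense set of holomorphic vector fields and $K$ in an exhaustion of $M$. At a Lebesgue point, every trajectory $x$ has right derivative $G_t(x(t))$.
\end{remark}

The following part of the correspondence needs no geometry; compare \cite{BCD2,AB}.

\begin{proposition}\label{general}
Equation \eqref{ode} gives a bijection between evolution families of order $d$ and forward complete weak holomorphic vector fields of order $d$, the latter taken up to null sets of times.
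\end{proposition}

\begin{proof}
Let $G$ be forward complete. Uniqueness of solutions gives (E1). The set $L=\{\vp_{s,t}(z):z\in K,\ s\le t\le T\}$ is compact, and (E2) holds with $c(t)=\|G_t\|_L$. By Remark \ref{leb}, for almost every $t$ we have
\begin{equation}\label{gen}
G_t(w)=\frac{\de}{\de h}\Big|_{h=0^+}\vp_{t,t+h}(w)\qquad\text{for all }w\in M.
\end{equation}
Hence the family determines $G$.

Now let $(\vp_{s,t})$ be an evolution family. Fix $T$ and a chart containing $\overline\B_4$. By (E2) with $u=s$, there is $\delta>0$ with the following property: for $s\le T$ and $s\le t\le s+\delta$, the map $\vp_{s,t}$ sends $\B_3$ into $\B_4$, is injective on $\B_2$, and satisfies $\vp_{s,t}(\B_2)\supset\B_1$. For fixed $s$, the curve $t\mapsto\vp_{s,t}|_{\B_3}$ is absolutely continuous in the Hilbert space of square integrable holomorphic maps, so it is differentiable almost everywhere. At such $t$, by (E1), the right side of \eqref{gen} exists on $\B_1$ and equals $(\de_t\vp_{s,t})\circ(\vp_{s,t}|_{\B_2})^{-1}$. This is holomorphic in $w$ and measurable in $t$.

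Using countably many charts and intervals, we see that \eqref{gen} defines a holomorphic vector field $G_t$ on $M$ for almost every $t$. Put $G_t=0$ for the other $t$. By (E2), $\|G_t\|_K\le c(t)$ almost everywhere, so $G$ has order $d$. By (E1), the locally absolutely continuous curves $t\mapsto\vp_{s,t}(z)$ satisfy \eqref{ode}.
\end{proof}

Thus Theorem \ref{main} says that on a tame manifold $G$ is forward complete if and only if almost every $G_t$ is semicomplete.

\begin{definition}
For weak holomorphic vector fields we write $G^j\wto G$ if, for every compact $K$ and every $T>0$,
\begin{enumerate}
\item[(W1)] the functions $t\mapsto\|G^j_t\|_K$ are uniformly integrable on $[0,T]$;
\item[(W2)] $\int_0^t(G^j_\xi(z)-G_\xi(z))\,d\xi\to0$ uniformly for $z\in K$ and $t\le T$.
\end{enumerate}
\end{definition}

This holds in particular if $\int_0^T\|G^j_t-G_t\|_K\,dt\to0$ for all $K$ and $T$. We denote the flow of $G^j$ by $\vp^j_{s,t}$, while $\vp_{s,t}$, $I$ and $\Omega_{s,t}$ always refer to $G$. The next lemma is the classical averaging principle.

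\begin{lemma}\label{cont}
Let $G^j\wto G$ and let $K\subset\Omega_{s,T}$ be compact. Then $\vp^j_{s,t}(z)$ is defined on $K\times[s,T]$ for large $j$, and converges there uniformly to $\vp_{s,t}(z)$.
\end{lemma}

\begin{proof}
It suffices to compare $x_j(t)=\vp^j_{s,t}(z_j)$ with $x(t)=\vp_{s,t}(z)$ when $z_j\to z\in K$. After subdividing $[s,T]$, we may assume that $x$ stays in a ball which is relatively compact in a chart. Let $L_j(t)$ be the sum of the Lipschitz constants of $G_t^j$ and $G_t$ on this ball. By (W1), $\int_s^TL_j$ is bounded. As long as $x_j$ stays in the ball,
\[
|x_j(t)-x(t)|\le|z_j-z|+\Big|\int_s^t(G^j_\xi-G_\xi)(x(\xi))\,d\xi\Big|+\int_s^tL_j|x_j-x|\,d\xi .
\]
The middle term tends to $0$ uniformly in $t$: approximate $x$ uniformly by step functions and use (W2). Gronwall's inequality finishes the proof.
\end{proof}

\section{Pluricanonical forms on hyperbolic Stein manifolds}

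Let $N$ be a complex manifold of dimension $n$, with canonical bundle $K_N$. We call a holomorphic section $\alpha$ of a power of $K_N$ \emph{bounded} if the coefficient of $f^*\alpha$ at $0$ stays bounded as $f$ ranges over all univalent maps $\B_1\to N$. In this section we prove the following.

\begin{proposition}\label{forms}
Let $N$ be a hyperbolic Stein manifold. Then some power of $K_N$ has bounded sections $\alpha_0,\dots,\alpha_n$ such that $\alpha_1/\alpha_0,\dots,\alpha_n/\alpha_0$ are local coordinates at some point.
\end{proposition}

Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of $N$ with $0$ as a regular value, and let $W$ be a component of $\{\rho<0\}$. Rescale $\rho$ so that $\rho\ge-1$, and put $\sigma=-\log(-\rho)\ge0$ on $W$. By the theorem of Cheng and Yau \cite[\S4]{CY}, $W$ carries a K\"ahler form $\omega$ with
\begin{equation}\label{CY}
\mathrm{Ric}\,\omega=-\omega,\qquad C_W^{-1}\,\ddb\sigma\le\omega\le C_W\,\ddb\sigma
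\end{equation}
for some constant $C_W$. In a chart, write $\omega=i\sum g_{a\bar b}\,dz_a\wedge d\bar z_b$ and $\phi=\log\det(g_{a\bar b})$. Then $\omega=\ddb\phi$ and $\det(\phi_{a\bar b})=e^\phi$. If the chart is $\B_1$, the maximum principle gives the Ahlfors--Schwarz bound
\begin{equation}\label{upper}
e^{\phi(z)}\le(n+1)^n(1-|z|^2)^{-n-1}.
\end{equation}

We need a lower bound which is also independent of $W$. It was suggested by the recent solution of Kobayashi's canonical ampleness conjecture \cite{OAI}; see also \cite{Iw} and the volume Schwarz lemma of \cite{Zh}. We claim no novelty for the idea, and we prove in full the version that we use.

\begin{lemma}\label{lower}
Fix a chart at $x\in W$. Suppose that $|f'(0)|\le R$ in this chart for all holomorphic $f:\D\to N$ with $f(0)=x$. Then $e^{\phi(x)}\ge e^{-n-2}(3R^2)^{-n}$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $\mathcal F$ be the set of maps $f$ into $W$, holomorphic near $\overline\D$, with $f(0)=x$. Put
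\[
T(f)=\frac1\pi\int_\D\log\frac1{|\zeta|}\,f^*\omega,\qquad \Phi(f)=R^{-2}|f'(0)|^2-T(f).
\]
Write $\oint$ for the mean over $\de\D$. If $f^*\omega=\ddb u$, then $T(f)=\oint u-u(0)$ by Jensen's formula. We have $\Phi\le1$, and $\Phi=0$ on the constant disc. We shall find $\eps>0$ such that any $f\in\mathcal F$ with $\Phi(f)\ge0$ can be replaced by a disc on which $\Phi$ is larger by at least $\eps^2$. Iteration then gives a contradiction.

Such an $f$ has $T(f)\le1$, so $\oint\sigma\circ f\le\sigma(x)+C_W$ by \eqref{CY}. Fix $\tau\in(0,1)$ with $\tau(\sigma(x)+C_W)\le1$.

\smallskip
{\bf 1.} {\sl There is a section $v$ of $f^*TN$, holomorphic near $\overline\D$, with $|v(0)|^2\ge3R^2$ in the chart and $|v|_\omega^2\le(-\rho\circ f)^\tau$ on $\de\D$.}

The bundle $f^*TN$ is holomorphically trivial near $\overline\D$. Every smooth positive definite matrix function on $\de\D$ has the form $H^*H$, with $H$ holomorphic in $\D$, and smooth and invertible on $\overline\D$ \cite[Theorem 8.1.1]{PS}. So there is a holomorphic frame which is orthonormal on $\de\D$ for the metric $e^{\tau\sigma}\omega$. Approximating and slightly rescaling it, we get a frame $v_1,\dots,v_n$, holomorphic near $\overline\D$, such that on $\de\D$
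\[
|v_a|_\omega^2\le e^{-\tau\sigma\circ f},\qquad \ell:=\log|v_1\wedge\dots\wedge v_n|^2_\omega\ge-1-n\tau\,\sigma\circ f .
\]
By the Einstein equation $\ddb\ell=f^*\omega$. Therefore
\[
\phi(x)+\log|\det(v_1(0),\dots,v_n(0))|^2=\ell(0)=\oint\ell-T(f)\ge-n-2 .
\]
By our assumption and Hadamard's inequality, one of the $v_a$ will do.

\smallskip
Embed $N$ as a closed submanifold of some $\C^q$, with Euclidean norm $\|\cdot\|$. Let $r$ be a holomorphic retraction of a neighborhood of $N$ onto $N$, given by the Docquier--Grauert theorem.

\smallskip
{\bf 2.} {\sl For all small $\eps>0$ the following holds. If $y\in W$, $\xi\in T_yN$ and $|\xi|^2_\omega\le(-\rho(y))^\tau$, then $\gamma(\lambda)=r(y+\lambda\xi)$ lies in $W$ and satisfies $|\gamma'(\lambda)|_\omega^2\le2$ for $|\lambda|\le\eps$.}

Put $\delta=-\rho(y)$. In this step implicit constants do not depend on $y$ and $\xi$. By \eqref{CY},
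\[
|\xi|_\omega^2\asymp\delta^{-1}\|\xi\|^2+\delta^{-2}|\de\rho(\xi)|^2 .
\]
Hence $\|\xi\|^2\lesssim\delta^{1+\tau}$ and $|\de\rho(\xi)|\lesssim\delta^{1+\tau/2}$. The maps $r$ and $\rho\circ r$ are smooth near the compact set $\overline W$. So for $\lambda$ in a fixed small disc,
\[
\|\gamma'\|^2\lesssim\delta^{1+\tau},\qquad|\de\rho(\gamma')|\lesssim|\de\rho(\xi)|+\|\xi\|^2\lesssim\delta^{1+\tau/2}.
\]
For small $\eps$ it follows that $|\rho\circ\gamma+\delta|\le\delta/2$ on $\{|\lambda|\le\eps\}$. Thus $\gamma$ stays in $W$ and $|\gamma'|_\omega^2\lesssim\delta^\tau$. This proves the claim when $\delta$ is below some $\delta_0>0$. The pairs $(y,\xi)$ with $\delta\ge\delta_0$ form a compact set on which $|\gamma'(0)|^2_\omega\le1$, and for them it suffices to decrease $\eps$.

\smallskip
{\bf 3.} {\sl The improved disc.}

By \eqref{CY} and the maximum principle, $\|v\|$ is bounded on $\overline\D$ independently of $f$. So, with $\eps$ independent of $f$, we may define
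\[
f_\lambda(\zeta)=F(\lambda,\zeta)=r\big(f(\zeta)+\lambda\zeta v(\zeta)\big),\qquad|\lambda|\le\eps,\quad|\zeta|\le1 .
\]
By Step 2, $\rho\circ f_\lambda<0$ on $\de\D$, and hence on $\overline\D$. Thus $f_\lambda\in\mathcal F$. Since $f_\lambda'(0)=f'(0)+\lambda v(0)$, the mean of $R^{-2}|f'_\lambda(0)|^2$ over $|\lambda|=\eps$ is at least $R^{-2}|f'(0)|^2+3\eps^2$.

Write $F^*\omega=\ddb U$ near the closed bidisc. Then $T(f_\lambda)=\oint U(\lambda,\cdot)-U(\lambda,0)$. The last term is harmonic in $\lambda$, because $F(\lambda,0)=x$. For $|\zeta|=1$, Step 2 gives $U_{\lambda\bar\lambda}\le2$. So the mean of $T(f_\lambda)$ over $|\lambda|=\eps$ is at most $T(f)+2\eps^2$. Hence $\Phi(f_\lambda)\ge\Phi(f)+\eps^2$ for some $\lambda$.
\end{proof}

The lemma controls the volume of $\omega$ but not its smallest eigenvalue. In the $\bar\de$-argument below we therefore cut off along a difference of plurisubharmonic functions, a device familiar from $L^2$ extension theory.

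\begin{proof}[Proof of Proposition \ref{forms}]
Fix a relatively compact chart $\B_5\subset N$. Exhaust $N$ by domains $W_\nu\supset\B_5$ of the above kind, with forms $\omega_\nu$ and local potentials $\phi_\nu$. Since $N$ is hyperbolic, one value of $R$ serves in Lemma \ref{lower} for all $x\in\B_4$. Together with \eqref{upper}, this gives $|\phi_\nu|\le C$ on $\B_4$. Here and below $c$ and $C$ are positive constants independent of $\nu$ and of the integer $m$ introduced in Step 2.

\smallskip
{\bf 1.} {\sl There are smooth, uniformly bounded plurisubharmonic functions $\psi_\nu$ on $\B_3$ with $\psi_\nu\le\phi_\nu+1/\nu$ outside $\B_1$ and $\liminf_\nu\int_{\B_1}(\psi_\nu-\phi_\nu)>0$.}

By \cite{BT} there is a continuous plurisubharmonic $\psi\ge\phi_\nu$ on $\B_4$ which equals $\phi_\nu$ outside $\B_1$ and satisfies $(\ddb\psi)^n=0$ in $\B_1$. Clearly $|\psi|\le C$. Put
\[
w=\psi-\phi_\nu,\qquad S=\sum_{k=0}^{n-1}\omega_\nu^k\wedge(\ddb\psi)^{n-1-k},\qquad E(a,b)=-\int a\,\ddb b\wedge S .
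\]
The form $E$ is symmetric and positive semidefinite on compactly supported differences of continuous plurisubharmonic functions. Moreover $-\ddb w\wedge S=\omega_\nu^n-(\ddb\psi)^n$. Fix a nonzero test function $\chi_0\ge0$ in $\B_1$. The Chern--Levine--Nirenberg inequality gives $E(\chi_0,\chi_0)\le C$ (see \cite[Ch.~III]{De}). The density of $\omega_\nu^n$ is a constant multiple of $e^{\phi_\nu}$, so
\[
c\le\Big(\int\chi_0\,\omega_\nu^n\Big)^2=E(\chi_0,w)^2\le CE(w,w)\le C\int w\,\omega_\nu^n\le C\int_{\B_1}w .
\]
Let $\psi_\nu$ be a mollification of $\psi$ within $1/\nu$ of $\psi$ on $\B_3$.

\smallskip
Pass to a subsequence along which $\phi_\nu$ and $\psi_\nu$ converge on $\B_3$, in $L^1$ and almost everywhere, to plurisubharmonic functions $\phi_\infty$ and $\psi_\infty$. By Step 1 there is $a\in\B_1$ with $\psi_\nu(a)\to\psi_\infty(a)>\phi_\infty(a)$. Write $\phi_\infty(a)=b$ and $\psi_\infty(a)=b+8\eta$. By upper semicontinuity and Hartogs' lemma there is a ball $Q\subset\B_1$ centered at $a$ such that, for large $\nu$,
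\begin{equation}\label{Q}
\sup_Q\phi_\nu\le b+\eta,\qquad\sup_Q\psi_\nu\le b+9\eta,\qquad\psi_\nu(a)\ge b+7\eta .
\end{equation}
From now on $w=\psi_\nu-\phi_\nu$ and $1/\nu<\eta/2$.

\smallskip
{\bf 2.} {\sl Construction of sections on $W_\nu$.}

Let $m\ge1$. By the Ohsawa--Takegoshi theorem \cite{OT}, applied to extension from the point $a$, there is a holomorphic function $h$ on $\B_3$ with $h(a)=1$ and $\int_{\B_3}|h|^2e^{-m\psi_\nu}\le Ce^{-m\psi_\nu(a)}$. By \eqref{Q},
\begin{equation}\label{h}
\int_Q|h|^2\le Ce^{2m\eta},\qquad\int_{\B_3\cap\{w\le2\eta\}}|h|^2e^{-m\phi_\nu}\le Ce^{-m(b+5\eta)}.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,\eta]$ and $1$ on $[2\eta,\infty)$. Fix also a smooth convex function $\Theta$ which vanishes on $(-\infty,\eta/2]$ and has $\Theta''>0$ on $[\eta,2\eta]$. The functions $w$ are uniformly bounded. So after multiplying $\Theta$ by a small constant we have $\Theta(w)\le\eta$ and $\Theta'(w)\le1/2$ for all $\nu$.

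Extend $\chi(w)$ and $\Theta(w)$ by zero to $W_\nu$. Then $\Psi=\phi_\nu+\Theta(w)$ defines a smooth metric $e^{-\Psi}$ on $K_{W_\nu}$. Its curvature is $\omega_\nu$ outside $\B_1$, and on $\B_3$ it is
\[
\ddb\Psi=(1-\Theta'(w))\,\omega_\nu+\Theta'(w)\,\ddb\psi_\nu+\Theta''(w)\,i\de w\wedge\bar\de w .
\]
So the curvature is positive, and $|\bar\de(\chi(w))|_{\ddb\Psi}\le C$.

Put $h_0=h$ and $h_k=(z_k-a_k)h$ for $1\le k\le n$, and regard these as sections of $K_N^{m+1}$ over $\B_3$. We apply H\"ormander's estimate for $K^m$-valued $(n,1)$-forms on the Stein manifold $W_\nu$ \cite[Ch.~VIII, Theorem 6.1]{De}. It gives sections $u_k$ with $\bar\de u_k=h_k\,\bar\de(\chi(w))$ and
\[
\int_{W_\nu}|u_k|^2e^{-m\Psi}\le\frac Cm\int_{\B_3}|\bar\de(\chi(w))|^2_{\ddb\Psi}\,|h_k|^2e^{-m\Psi}\le Ce^{-m(b+5\eta)},
\]
where the last inequality uses \eqref{h} and $\Psi\ge\phi_\nu$. The sections $\alpha_k^\nu=\chi(w)h_k-u_k$ are holomorphic on $W_\nu$, and
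\begin{equation}\label{global}
\int_{W_\nu}|\alpha^\nu_k|^2e^{-m\phi_\nu}\le C_m
\end{equation}
with $C_m$ independent of $\nu$. The integrand here is a volume form which does not depend on the chart.

\smallskip
{\bf 3.} {\sl Passage to the limit.}

On $Q$ we have $\Psi\le b+2\eta$, and the function $\alpha_k^\nu-h_k=(\chi(w)-1)h_k-u_k$ is holomorphic. By \eqref{Q}, \eqref{h} and the estimate for $u_k$, its norm in $L^2(Q)$ is at most $Ce^{-3m\eta/2}$. The same bound follows for its value and its differential at $a$. Also $|dh(a)|\le Ce^{m\eta}$ by \eqref{h}. Hence, uniformly in $\nu$,
\[
\alpha_0^\nu(a)=1+O(e^{-m\eta/2}),\qquad d(\alpha^\nu_k/\alpha^\nu_0)(a)=dz_k+O(e^{-m\eta/2}).
\]
Fix $m$ so large that these errors are less than $1/(2n)$.

Any univalent $f:\B_1\to W_\nu$ is the inverse of a chart. So \eqref{upper}, \eqref{global} and the mean value inequality bound $f^*\alpha_k^\nu$ at $0$, independently of $f$ and $\nu$. In particular the $\alpha^\nu_k$ are locally uniformly bounded, and a subsequence converges on $N$ to sections $\alpha_k$ whose quotients are coordinates at $a$. Finally, if $f:\B_1\to N$ is univalent, then $z\mapsto f(z/2)$ maps $\B_1$ into $W_\nu$ for large $\nu$. Hence the $\alpha_k$ are bounded.
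\end{proof}

\section{A Vitali theorem for univalent maps}

For bounded domains, the argument of this section goes back to H.~Cartan's use of Hurwitz's theorem for sequences of automorphisms.

\begin{proof}[Proof of Theorem \ref{vitali}]
Let $V\subset P$ be the open set on which $(f_j)$ converges to a univalent map $f$. Note that $f(V)$ is open in $D$.

\smallskip
{\bf 1.} {\sl There is a proper analytic set $A\subset P$ with the following property. For each $z\in P\setminus A$ there is a holomorphic map $\theta$ from an open subset of $D$ to $\C^n$ such that, on a neighborhood of $z$, the maps $u_j=\theta\circ f_j$ are defined for large $j$ and converge uniformly to a univalent map $u$.}

In case (a), let $\pi:D\to N$ be the given map, with $N$ taut. The sequence $(\pi\circ f_j)$ is normal and converges on $V$, so it converges on $P$ to a holomorphic map $g:P\to N$. Since $\pi$ has rank $n$ on a dense set, $g$ has rank $n$ somewhere in $V$. Let $A$ be the set where $g$ has smaller rank. For $z\notin A$, let $\theta$ be $\pi$ followed by $n$ suitable local coordinates at $g(z)$.

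In case (b), restrict to $D$ the sections $\alpha_k$ of Proposition \ref{forms}. They are bounded and the $f_j$ are univalent, so the sections $f_j^*\alpha_k$ are locally uniformly bounded on $P$. They converge on $V$, and hence on $P$, to sections $\beta_k$. Let $A$ be the zero set of the holomorphic pluricanonical form
\[
\beta_0^{\,n+2}\,d(\beta_1/\beta_0)\wedge\dots\wedge d(\beta_n/\beta_0).
\]
This form is not identically zero, because the analogous form built from the $\alpha_k$ does not vanish identically on $f(V)$. Outside $A$ we have $\beta_0\ne0$, and we take $\theta=(\alpha_1/\alpha_0,\dots,\alpha_n/\alpha_0)$.

\smallskip
{\bf 2.} {\sl Convergence propagates through $P\setminus A$.}

Let $Z$ be the set of points of $P\setminus A$ near which $(f_j)$ converges uniformly to a univalent map into $D$. It is open and nonempty, and $P\setminus A$ is connected. So it suffices to show that $Z$ contains every $z\in\overline Z\setminus A$.

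Take $\theta$, $u_j$ and $u$ as in Step 1. There are coordinate balls $Q'\Subset Q$ centered at $z$ such that, for all large $j$ and $l$, the map $u_j$ is univalent on $Q$ and $u_j(Q)$ contains $u(\overline{Q'})$ and $u_l(\overline{Q'})$. By Rouch\'e's theorem there is a small ball $Q''\subset Z\cap Q'$ with $f_l(Q'')\subset f_j(Q)$ for all large $j$ and $l$. If $y\in Q''$ and $f_l(y)=f_j(y')$ with $y'\in Q$, then $u_l(y)=u_j(y')$. Thus
\[
f_l=f_j\circ(u_j|_Q)^{-1}\circ u_l
\]
on $Q''$, and by the identity principle on $Q'$. Fix $j$ and let $l\to\infty$. Then $f_l$ converges uniformly on $Q'$ to the univalent map $f_j\circ(u_j|_Q)^{-1}\circ u$.
\end{proof}

\section{Limits of forward complete vector fields}

\begin{proposition}\label{closed}
Let $M$ be a tame hyperbolic manifold. If $G^j\wto G$ and every $G^j$ is forward complete, then $G$ is forward complete.
\end{proposition}

\begin{proof}
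Fix $s<T$. Write $\Omega=\Omega_{s,T}$, $f_t=\vp_{s,t}$ and $f^j_t=\vp^j_{s,t}$. We shall prove that $\Omega$ is closed, so that it is either empty or all of $M$. This suffices. Indeed, for each $T_0$, Remark \ref{cara} gives $\delta>0$ such that $\Omega_{s,s+\delta}$ is nonempty for all $s\le T_0$. These sets then equal $M$, and every trajectory can be continued up to time $T_0$.

The $f_t^j$ are univalent self-maps of $M$. So by Lemma \ref{cont},
\begin{equation}\label{contr}
k_M(f_t(z),f_t(w))\le k_M(z,w),\qquad z,w\in\Omega_{s,t}.
\end{equation}

{\bf 1.} {\sl Let $z\in\overline\Omega$. If $(f_T^j)$ converges uniformly near $z$ to a univalent map into $M$, then $z\in\Omega$.}

There are a coordinate ball $Q\Subset M$ centered at $z$ and $c>0$ such that $k_M(f^j_T(z),f^j_T(w))\ge2c$ for $w\in\de Q$ and large $j$. Since $f_T^j=\vp^j_{t,T}\circ f^j_t$, the same inequality holds for $f_t^j$ whenever $s\le t\le T$. So the connected set $B(f^j_t(z),2c)$ misses the boundary of $f^j_t(Q)$. It is therefore contained in $f_t^j(Q)$, and is relatively compact in $M$.

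Suppose that $I:=I(s,z)\le T$. For each $t<I$ we have $f^j_t(z)\to f_t(z)$, so $B(f_t(z),c)$ is relatively compact in $M$. Choose $w\in\Omega$ with $k_M(z,w)<c/3$. The trajectory of $w$ is continuous on $[s,T]$. Hence for $t_0<I$ close to $I$, \eqref{contr} gives
\[
k_M(f_t(z),f_{t_0}(z))\le2k_M(z,w)+k_M(f_t(w),f_{t_0}(w))<c,\qquad t_0\le t<I.
\]
So the trajectory of $z$ stays in a compact set, which is impossible.

\smallskip
{\bf 2.} {\sl Let $P\subset M$ be a domain and $A\subset P$ a proper analytic subset. If $P\setminus A\subset\Omega$, then $P\subset\Omega$.}

Let $z\in A$. In suitable coordinates there is a polydisc $\Delta=\Delta'\times\Delta_n\Subset P$ centered at $z$ such that $\Gamma=\overline{\Delta'}\times\de\Delta_n$ misses $A$. Define
\[
V^j_t=(f_t^j)^*(G_t-G^j_t)=(df^j_t)^{-1}\big((G_t-G_t^j)\circ f^j_t\big),\qquad s\le t\le T,
\]
and $V^j_t=0$ for other $t$. Since $f^j_t$ is univalent, $V^j$ is a weak holomorphic vector field on all of $M$. We claim that $V^j\wto0$ on $\Delta$.

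By Lemma \ref{cont}, $f^j_t\to f_t$ on a neighborhood of $\Gamma$, uniformly in $t\in[s,T]$. Let $L$ be a compact neighborhood of $\bigcup_{s\le t\le T}f_t(\Gamma)$, and give the holomorphic vector fields on $M$ the norm $\|\cdot\|_L$. Consider the operators $\Lambda^j_tX=(f^j_t)^*X|_\Gamma$ and $\Lambda_tX=f_t^*X|_\Gamma$, with values in $C(\Gamma,\C^n)$. By the Cauchy estimates, $\Lambda_t$ is norm continuous in $t$, and $\Lambda_t^j\to\Lambda_t$ in norm, uniformly in $t$. So (W1) for $G^j$ gives (W1) for $V^j$ on $\Gamma$. Approximating $\Lambda_t$ by step functions of $t$, we also get (W2) for $V^j$ on $\Gamma$. The fields $V^j_t$ and their integrals in time are holomorphic near $\overline\Delta$. By the maximum principle, both properties pass from $\Gamma$ to $\Delta$, which proves the claim.

Now apply Lemma \ref{cont} on the manifold $\Delta$. For large $j$, the solution of $y'=V^j_t(y)$, $y(s)=z$, exists on $[s,T]$. As in the method of variation of constants, put $x(t)=f^j_t(y(t))$. This curve is absolutely continuous. By Remark \ref{leb} and the chain rule, for almost every $t$,
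\[
x'(t)=G^j_t(x(t))+df^j_t\big(V^j_t(y(t))\big)=G_t(x(t)).
\]
Since $x(s)=z$, we conclude that $z\in\Omega$.

\smallskip
{\bf 3.} {\sl $\Omega$ is closed.}

Let $z_0\in\overline\Omega$. The maps $f^j_T$ do not increase $k_M$ and converge on $\Omega$. Hence $(f^j_T(z_0))$ is a Cauchy sequence, with a limit $p\in\widehat M$. Some ball $D=B(p,r)$ has property (a) or (b). This is tameness if $p\notin M$, and if $p\in M$ we take $D$ inside a coordinate ball.

Let $P=B(z_0,r/2)$. For large $j$ we have $f^j_T(P)\subset B(p,3r/4)$. On the nonempty open set $P\cap\Omega$ these maps converge to the univalent map $f_T$, which has values in $D$. By Theorem \ref{vitali} they converge to a locally univalent map outside a proper analytic set $A\subset P$. By Step 1, the nonempty open set $\Omega\cap(P\setminus A)$ is closed in the connected set $P\setminus A$. So $P\setminus A\subset\Omega$, and Step 2 gives $z_0\in\Omega$.
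\end{proof}

\section{From Herglotz vector fields to evolution families and back}

\begin{proposition}\label{forth}
On a tame hyperbolic manifold, every Herglotz vector field is forward complete.
\end{proposition}

\begin{proof}
Let $G$ be a Herglotz vector field, and let $(X_i)$ be a dense sequence in the set of semicomplete vector fields. Fix a compact $K$, $T>0$ and $\eps>0$. Let $E_i$ be the set of $t\le T$ for which $i$ is the first index with $\|G_t-X_i\|_K<\eps/(2T)$. These sets are measurable and cover almost all of $[0,T]$. So for large $l$ the field $H_t=\sum_{i\le l}1_{E_i}(t)X_i$ satisfies $\int_0^T\|G_t-H_t\|_K\,dt<\eps$. The inequality persists when $E_1,\dots,E_l$ are replaced by disjoint finite unions of intervals which are close enough to them in measure. Then $H$ is a step function with semicomplete values, so it is forward complete.

Letting $K$ exhaust $M$, $T\to\infty$ and $\eps\to0$, we obtain forward complete fields $G^j\wto G$. Proposition \ref{closed} applies.
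\end{proof}

\begin{proposition}\label{back}
On a tame hyperbolic manifold, if $G$ is forward complete, then $G_t$ is semicomplete at every Lebesgue point $t$ of $G$.
\end{proposition}

\begin{proof}
Let $G^j$ be the field of period $1/j$ in time with $G^j_\xi=G_{t+\xi}$ for $0\le\xi<1/j$. Its trajectories are concatenations of trajectories of $G$, so it is forward complete. Moreover
\[
\int_0^T\|G^j_\xi-G_t\|_K\,d\xi\le(jT+1)\int_t^{t+1/j}\|G_\xi-G_t\|_K\,d\xi\longrightarrow0 .
\]
By Proposition \ref{closed}, the autonomous field $G_t$ is forward complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{forth} and \ref{back} and Remark \ref{leb}, the Herglotz vector fields of order $d$ are exactly the forward complete weak holomorphic vector fields of order $d$. Now apply Proposition \ref{general}.
\end{proof}

The next result is due to Reich and Shoikhet \cite{RS} for bounded convex domains, and to Arosio and Bracci \cite{AB} for complete hyperbolic manifolds. We write $e^{tX}$ for the flow of $X$.

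\begin{corollary}\label{cone}
On a tame hyperbolic manifold, the semicomplete holomorphic vector fields form a closed convex cone. For any two of them and any $t>0$,
\[
e^{t(X+Y)}=\lim_{j\to\infty}\big(e^{tX/j}\circ e^{tY/j}\big)^{\circ j}\qquad\text{locally uniformly.}
\]
\end{corollary}

\begin{proof}
Closedness is the autonomous case of Proposition \ref{closed}. Divide $[0,\infty)$ into intervals of length $t/j$. Let $G^j$ be $2Y$ on the first half and $2X$ on the second half of each interval. Then $G^j\wto X+Y$, and we apply Proposition \ref{closed} and Lemma \ref{cont}.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Corollary \ref{list}]
In each case $M$ is hyperbolic, and we check that it is tame. Cases (1) and (2) are immediate from Definition \ref{tame}.

(3) Among all bounded holomorphic maps from $M$ to Euclidean spaces, choose $\pi$ and a point at which its rank is as large as possible. Near that point, every bounded holomorphic function is locally constant on the fibers of $\pi$. Since such functions separate points, the rank is $n$. As $\pi$ maps into a ball, (a) holds.

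(4) Here $k_M$ dominates the distance of some Hermitian metric on the ambient manifold \cite[\S3.3]{Ko}. So a $k_M$-Cauchy sequence converges in $\overline M$. Hence each small ball $B(p,r)$ lies in a coordinate ball of the ambient manifold, and (a) holds.

(5) Let $g$ be the map and $a$ its attracting fixed point. Choose $\eps>0$ so that $\{k_M(\cdot,a)\le2\eps\}$ is compact, and lies both in a coordinate ball and in the basin of $a$. After replacing $g$ by an iterate, $g$ maps this set into $B(a,\eps)$. Since $k_M$ is inner, $k_M(g(z),a)\le k_M(z,a)-\eps$ whenever $k_M(z,a)\ge2\eps$. So any ball $B(p,r)$ is mapped univalently into the coordinate ball by some iterate of $g$, and (a) holds.
\end{proof}

\begin{example}\label{C2}
On $\C^2$ the fields $X=zw\,\de_z$ and $Y=zw\,\de_w$ are complete. Following $X$ for time $2^{-k}\log2$ and then $Y$ for time $2^{-k-1}\log2$ moves $(2^k,2^k)$ to $(2^{k+1},2^{k+1})$. These times have a finite sum. So we obtain a Herglotz vector field of order $\infty$, with values $X$, $Y$ and $0$, which generates no evolution family.

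In the other direction, let $F_t=e^{tX}\circ e^{tY}$. Then $\vp_{s,t}=F_t\circ F_s^{-1}$ is an evolution family of order $\infty$, with vector field $G_t=(e^{tX})_*(X+Y)$. On the diagonal, $X+Y$ gives the equation $z'=z^2$. Hence no $G_t$ is semicomplete.
\end{example}

\begin{thebibliography}{BCD2}

\bibitem[Ab]{Ab} M. Abate, \emph{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.

\bibitem[AB]{AB} L. Arosio, F. Bracci, \emph{Infinitesimal generators and the Loewner equation on complete hyperbolic manifolds}, Anal. Math. Phys. \textbf{1} (2011), 337--350.

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BCD1]{BCD1} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, \emph{Evolution families and the Loewner equation I: the unit disc}, J. Reine Angew. Math. \textbf{672} (2012), 1--37.

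\bibitem[BCD2]{BCD2} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, \emph{Evolution families and the Loewner equation II: complex hyperbolic manifolds}, Math. Ann. \textbf{344} (2009), 947--962.

\bibitem[CY]{CY} S.-Y. Cheng, S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem[CL]{CL} E. A. Coddington, N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[HKM]{HKM} H. Hamada, G. Kohr, J. R. Muir, \emph{Extensions of $L^d$-Loewner chains to higher dimensions}, J. Anal. Math. \textbf{120} (2013), 357--392.

\bibitem[Iw]{Iw} M. Iwai, \emph{An exposition of Kobayashi's canonical ampleness conjecture}, arXiv:2611.35597.

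\bibitem[Ko]{Ko} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, Berlin, 1998.

\bibitem[Lo]{Lo} K. L\"owner, \emph{Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises. I}, Math. Ann. \textbf{89} (1923), 103--121.

\bibitem[OT]{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[OAI]{OAI} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem[PS]{PS} A. Pressley, G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[RS]{RS} S. Reich, D. Shoikhet, \emph{Metric domains, holomorphic mappings and nonlinear semigroups}, Abstr. Appl. Anal. \textbf{3} (1998), 203--228.

\bibitem[Zh]{Zh} S. Zhang, \emph{Remark on Kobayashi's conjecture: a volume Schwarz lemma}, arXiv:2611.26524.

\end{thebibliography}

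\end{document}
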